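\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\osc}{osc}
\newcommand{\e}{\varepsilon}

\title{Approximate tensorization of entropy from two-site estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Caputo, Menz and Tetali that weakly
dependent random variables satisfy approximate tensorization of entropy. We
apply the Holley--Stroock perturbation bound to two sites at a time. The chain
rule for entropy then yields a linear inequality for the optimal constant. The
argument needs no semigroup and no gradient or covariance estimate. It also
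improves the constant and removes the ergodicity assumption.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a probability measure on a product
$\Omega=\Omega_1\times\dots\times\Omega_N$. For $B\subset[N]=\{1,\dots,N\}$,
write $\mu_B$ for the conditional law of the coordinates in $B$ given the
others, and $\mu_Bf$ for the corresponding conditional expectation. We
abbreviate $\mu_{\{k\}}$ to $\mu_k$ and $\mu_{\{i,k\}}$ to $\mu_{i,k}$. The
entropy of $f\ge0$ is $\Ent_\mu(f)=\mu[f\log f]-\mu[f]\log\mu[f]$. The measure
$\mu$ is said to satisfy $AT(C)$, or approximate tensorization with constant
$C$, if
\begin{equation}\label{AT}
\Ent_\mu(f)\le C\sum_{k=1}^N\mu\left[\Ent_{\mu_k}(f)\right]
\end{equation}
for all bounded measurable $f\ge0$. It is a textbook fact
\cite[Chapter 1]{ABC} that
\begin{equation}\label{tensor}
\text{every product probability measure satisfies } AT(1).
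\end{equation}
Apart from Jensen's inequality, this is the only inequality that we use without
proof.

Following Marton's work on Euclidean spaces \cite{Mar13}, Caputo, Menz and
Tetali \cite{CMT} proved \eqref{AT} under a condition of Dobrushin type. Their
constant depends neither on $N$ nor on the single-site spaces, and no lower
bound on single-site probabilities is required. Their proof differentiates both
sides of \eqref{AT} along the heat bath semigroup. The two derivatives are then
compared through a pointwise bound on the gradient of $\log\mu_kf$, which
involves logarithmic means, and a covariance estimate.

Several other methods are now available. Marton \cite{Mar19} obtains \eqref{AT}
from a transportation distance, and \cite{CLV,BCC} obtain it from spectral
independence. In these works the constant depends on a lower bound on the
conditional probabilities. The curvature criteria of \cite{CMS,CS} assume an
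$L^\infty$ bound on a coupling, and the criterion of \cite{HT} combines random
restrictions with influence bounds on finite spaces. The recent result closest
to that of \cite{CMT} is due to Guo and Pan \cite[Section 6]{GP}. They use mixed
differences of $\log\mu$ to obtain a sharp constant for weak pair interactions
on finite spaces; see Remark~\ref{rem:sharp}.

The purpose of this note is to prove the theorem of \cite{CMT} from
\eqref{tensor} and the chain rule. The perturbation argument of Holley and
Stroock \cite{HS} gives \eqref{AT} with a finite constant, which in general
grows exponentially with $N$. On two weakly dependent sites, the same argument
gives a constant close to $1$. We show that these two facts force the optimal
constant of the whole system to be bounded independently of $N$.

\subsection{Approximate tensorization and heat bath updates}
Set
\[
D_B(f)=\mu\left[\Ent_{\mu_B}(f)\right],\qquad D(f)=\sum_{k=1}^ND_k(f),
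\]
with the same abbreviations $D_k$ and $D_{i,k}$ as above. Expanding the
definitions gives the chain rule
\begin{equation}\label{chain}
\Ent_\mu(f)=D_B(f)+\Ent_\mu(\mu_Bf).
\end{equation}
Thus $D_B(f)$, which is nonnegative by Jensen's inequality, is the entropy
removed by a heat bath update of $B$. Inequality \eqref{AT} reads
$\Ent_\mu(f)\le C\,D(f)$. Our main step is to show that an update at a uniformly
chosen site contracts $D$ itself on average.

This step is an entropy analogue of a known method for the spectral gap, in
which one squares the generator and bounds the cross terms on small subsystems.
The method goes back to Knabe \cite{Kna}; see \cite{Cap} for collision
processes and \cite{Wang,CL,LL} for recent versions for the heat bath chain.
Averaging the chain rule over a site is familiar from inductive proofs such as
\cite{LY,Mar19}. Those proofs condition on the site and pass to a smaller
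system, whereas we update the site and keep the same measure. Estimates for two
weakly dependent blocks are also the basis of the recursive arguments of
\cite{Cesi,DPP}. We have not found Proposition~\ref{prop:pairs} below in the
literature.

\section{Main results}

As in \cite{CMT}, the spaces $\Omega_k$ are finite or countable;
Remark~\ref{rem:general} covers continuous spins. Write $\bar x_k$ for the
configuration $x$ with its $k$-th coordinate removed, $\bar x_{i,k}$ when both
$i$ and $k$ are removed, and $\mu_k^{\bar x_k}(x_k)=\mu(x_k\,|\,\bar x_k)$. The
hypothesis of \cite{CMT} concerns the ratios
\[
\varphi_{i,k}(x_i,y_i,x_k,\bar x_{i,k})
=\frac{\mu_k^{x_i,\bar x_{i,k}}(x_k)}{\mu_k^{y_i,\bar x_{i,k}}(x_k)},
\qquad i\ne k,
\]
whose definition presupposes that $\mu(x)>0$ for all $x$. Let $\alpha_{i,k}$ be
the supremum of $\varphi_{i,k}$ over all its arguments. Taking $x_i=y_i$ shows
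that $\alpha_{i,k}\ge1$. Put
\[
\gamma=\max_i\sum_{k:\,k\ne i}(\alpha_{i,k}\alpha_{k,i}-1).
\]

\begin{theorem}\label{main}
If $\gamma<1$, then $\mu$ satisfies $AT(C)$ with $C=(1-\gamma)^{-1}$.
\end{theorem}

Theorem 2.1 of \cite{CMT} assumes that the heat bath semigroup is ergodic and
that $\gamma+\kappa<1$, where
\[
\kappa=\frac14\max_i\sum_{k:\,k\ne i}
(\delta_{k,i}+\delta_{i,k})\,\alpha_{i,k}\alpha_{k,i}
\]
and $\delta_{i,k}$ is the largest oscillation of $\varphi_{i,k}$ in the variable
$x_k$. Its conclusion is $AT(C)$ with $C=(1-\gamma-\kappa)^{-1}$. Since
$\kappa\ge0$, that theorem is contained in Theorem~\ref{main}.

We deduce Theorem~\ref{main} from the following criterion. Both are proved in
Section~\ref{sec:proof}.

\begin{proposition}\label{prop:pairs}
Suppose that $\mu$ satisfies \eqref{AT} with some finite constant. Let
$\e_{i,k}=\e_{k,i}\ge0$ be such that, for all $i\ne k$ and all bounded $f\ge0$,
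\begin{equation}\label{pair}
D_{i,k}(f)\le(1+\e_{i,k})\big(D_i(f)+D_k(f)\big).
\end{equation}
If $\eta:=2\max_i\sum_{k:\,k\ne i}\e_{i,k}<1$, then $\mu$ satisfies $AT(C)$ with
$C=(1-\eta)^{-1}$.
\end{proposition}

\subsection{Applications}
Let $\mu_0$ be a product probability measure and consider
\begin{equation}\label{gibbs}
\mu(x)=\frac{\mu_0(x)}Z\exp\Big(\beta\sum_{i<k}J_{i,k}\,w_{i,k}(x_i,x_k)\Big),
\end{equation}
where $\beta>0$, $J_{i,k}\in\mathbb R$, and the functions $w_{i,k}$ are bounded.
With $\osc w=\sup w-\inf w$, set $b_{i,k}=b_{k,i}=\beta|J_{i,k}|\osc w_{i,k}$
for $i<k$.

\begin{corollary}\label{cor}
If $\eta:=2\max_i\sum_{k:\,k\ne i}(e^{b_{i,k}}-1)<1$, then the measure
\eqref{gibbs} satisfies $AT(C)$ with $C=(1-\eta)^{-1}$, whatever $\mu_0$ is.
\end{corollary}

The proof is in Section~\ref{sec:cor}.

\subsection{Spin systems}
For the Ising model, $x_i=\pm1$ and $w_{i,k}=x_ix_k$, and arbitrary external
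fields can be included in $\mu_0$. With unit couplings on a graph of maximal
degree $\Delta$ we have $\eta=2\Delta(e^{2\beta}-1)$, so
$\beta\le1/(4\Delta+2)$ suffices. For the Curie--Weiss model, $J_{i,k}=1/N$, we
have $\eta=2(N-1)(e^{2\beta/N}-1)\le4\beta$ when $\beta\le1/2$, so $\beta<1/4$
suffices. The ranges stated in \cite{CMT} are $\beta\le1/(18\Delta)$ and
$\beta\le0.1$.

\begin{remark}\label{rem:sharp}
These ranges are not optimal. For the measures \eqref{gibbs} on finite spaces,
Guo and Pan \cite{GP} report the sharp constant $(1-L/2)^{-1}$ when
$L=\max_i\sum_{k\ne i}b_{i,k}<2$, which is better than Corollary~\ref{cor}. Our
comparison is with the description of that result in their abstract and
introduction; we have not examined its proof.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

We work with functions $f>0$ such that $\log f$ is bounded. This class is
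preserved by conditional expectations. Each inequality extends to all bounded
$f\ge0$ by applying it to $f+t$ and letting $t\downarrow0$.

\subsection{From two sites to $N$ sites}

\begin{proof}[Proof of Proposition \ref{prop:pairs}]
Fix $i\ne k$. Conditional expectations do not increase entropy, and
$\mu_{i,k}\mu_k\mu_if=\mu_{i,k}f$. Therefore
$\Ent_\mu(\mu_k\mu_if)\ge\Ent_\mu(\mu_{i,k}f)$. By \eqref{chain} and then
\eqref{pair},
\begin{align*}
D_k(\mu_if)&\le\Ent_\mu(\mu_if)-\Ent_\mu(\mu_{i,k}f)\\
&=D_{i,k}(f)-D_i(f)\\
&\le D_k(f)+\e_{i,k}\big(D_i(f)+D_k(f)\big).
\end{align*}
Sum over all ordered pairs $i\ne k$. Since $D_i(\mu_if)=0$ and
$\e_{i,k}=\e_{k,i}$, we obtain
\begin{equation}\label{contract}
\sum_{i=1}^ND(\mu_if)\le(N-1+\eta)\,D(f).
\end{equation}

Let $C_*<\infty$ be the least constant in \eqref{AT}. Using \eqref{chain}, and
applying \eqref{AT} to the function $\mu_if$, we have for every $i$
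\[
\Ent_\mu(f)=D_i(f)+\Ent_\mu(\mu_if)\le D_i(f)+C_*\,D(\mu_if).
\]
Summing over $i$ and inserting \eqref{contract} gives
\[
N\Ent_\mu(f)\le\big(1+C_*(N-1+\eta)\big)\,D(f).
\]
This holds for every $f$, so $NC_*\le1+C_*(N-1+\eta)$ by the minimality of
$C_*$. As $C_*$ is finite, it follows that $(1-\eta)C_*\le1$.
\end{proof}

\subsection{Comparison with a product measure}
The next lemma is the argument of Holley and Stroock \cite{HS}.

\begin{lemma}\label{lem:HS}
Let $\pi$ be a probability measure on a product of finitely many spaces. If
$\lambda\le\pi\le a\lambda$ for some product $\lambda$ of finite measures, then
$\pi$ satisfies $AT(a)$.
\end{lemma}

\begin{proof}
Let $\Phi(s,t)=s\log(s/t)-s+t\ge0$. If $g$ does not depend on the coordinates in
$B$, then $\pi[\Phi(f,g)]=\pi[\Ent_{\pi_B}(f)]+\pi[\Phi(\pi_Bf,g)]$. Hence
\[
\pi\left[\Ent_{\pi_B}(f)\right]=\min_g\pi[\Phi(f,g)],
\]
where the minimum is over such $g$. The right side is monotone and homogeneous
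in the measure $\pi$. Write $\lambda=c\nu$, where $\nu$ is a product probability
measure. Then, by \eqref{tensor},
\[
\Ent_\pi(f)\le ac\Ent_\nu(f)\le ac\sum_k\nu\left[\Ent_{\nu_k}(f)\right]
\le a\sum_k\pi\left[\Ent_{\pi_k}(f)\right].\qedhere
\]
\end{proof}

\subsection{Conclusion}
We use Lemma~\ref{lem:HS} to check the two hypotheses of
Proposition~\ref{prop:pairs}. All the $\alpha_{i,k}$ are finite, because
$\gamma<1$.

\smallskip
\emph{Some finite constant.} Fix $o\in\Omega$ and let
$A_k=\prod_{i\ne k}\alpha_{i,k}$. Changing one coordinate at a time shows that
\[
A_k^{-1}\mu_k^{\bar o_k}(x_k)\le\mu_k^{\bar x_k}(x_k)
\le A_k\,\mu_k^{\bar o_k}(x_k).
\]
The same bounds hold for $\mu(x_k\,|\,x_1,\dots,x_{k-1})$, which is an average
of the middle term over $x_{k+1},\dots,x_N$. Multiplying over $k$, we see that
$\mu$ lies between two positive multiples of $\bigotimes_k\mu_k^{\bar o_k}$.
Lemma~\ref{lem:HS} gives \eqref{AT} with the constant $\prod_kA_k^2$.

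\smallskip
\emph{Two sites.} Fix $i\ne k$ and $\bar x_{i,k}$. Let $\pi$ be the conditional
law $\mu_{i,k}$, and let $p$ be its marginal on $\Omega_i$, so that
$\pi(x_i,x_k)=p(x_i)\,\mu_k^{x_i,\bar x_{i,k}}(x_k)$. Set
\begin{equation}\label{m}
m(x_k)=\inf_{y_i}\mu_k^{y_i,\bar x_{i,k}}(x_k).
\end{equation}
By the definition of $\alpha_{i,k}$,
\[
p\otimes m\le\pi\le\alpha_{i,k}\;p\otimes m .
\]
So $\pi$ satisfies $AT(\alpha_{i,k})$ by Lemma~\ref{lem:HS}. The single-site
conditional laws of $\pi$ are $\mu_i$ and $\mu_k$, and averaging over
$\bar x_{i,k}$ gives $D_{i,k}\le\alpha_{i,k}(D_i+D_k)$. Exchanging $i$ and $k$
gives the same bound with $\alpha_{k,i}$. Finally,
\[
\min(\alpha_{i,k},\alpha_{k,i})\le\sqrt{\alpha_{i,k}\alpha_{k,i}}
\le1+\tfrac12(\alpha_{i,k}\alpha_{k,i}-1).
\]
Thus \eqref{pair} holds with $\e_{i,k}=\frac12(\alpha_{i,k}\alpha_{k,i}-1)$.

\smallskip
For this choice $\eta=\gamma$, and Proposition~\ref{prop:pairs} proves
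Theorem~\ref{main}. \qed

\begin{remark}\label{rem:general}
The proofs of Proposition~\ref{prop:pairs} and Lemma~\ref{lem:HS} do not use
countability. Theorem~\ref{main} therefore also holds when $\mu$ has a positive
density with respect to a product of $\sigma$-finite measures, such as Lebesgue
measure on $\mathbb R^N$. One reads $\mu_k^{\bar x_k}$ as a conditional density
and takes an essential infimum in \eqref{m}.
\end{remark}

\section{Proof of Corollary \ref{cor}}\label{sec:cor}

The exponent in \eqref{gibbs} is bounded, so Lemma~\ref{lem:HS} gives \eqref{AT}
with a finite constant. For $i<k$ and fixed $\bar x_{i,k}$, the measure
$\mu_{i,k}$ is a product measure multiplied by $\exp(\beta J_{i,k}w_{i,k})$. The
supremum and infimum of this factor have ratio $e^{b_{i,k}}$. Hence $\mu_{i,k}$
satisfies $AT(e^{b_{i,k}})$ by Lemma~\ref{lem:HS}. Averaging gives \eqref{pair}
with $\e_{i,k}=e^{b_{i,k}}-1$, and Proposition~\ref{prop:pairs} applies. \qed

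\end{document}
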